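\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\fru{{\mathfrak u}}
\newcommand\SL{\mathrm{SL}}
\newcommand\eps{\varepsilon}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}

\title{Compact complex manifolds with affine universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to stable birational equivalence, the affine varieties that are universal covers of compact complex manifolds: every simply connected projective manifold occurs, and the fundamental group can be taken polycyclic. In particular, an affine universal cover need not be homogeneous. We also show that $\SL_2(\C)\times\C$ covers compact fourfolds with fundamental group $\Z^4\rtimes\Z$, so an affine universal cover does not determine whether the fundamental group is amenable. These fourfolds have smooth deformation limits whose universal cover is not holomorphically convex.
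\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $X$ be a connected compact complex manifold with universal cover $\wt X$. We call $\wt X$ \emph{affine} if it is biholomorphic to a smooth affine variety. The problem of describing the manifolds with this property starts with Iitaka \cite{iitaka}, whose conjecture says that a compact K\"ahler manifold covered by $\C^n$ is an \'etale quotient of a torus (see \cite{hpr}). Assuming the abundance conjecture, Nakayama \cite{nakayama} proves that a projective manifold with affine universal cover is an \'etale quotient of an abelian variety. Under the same assumption, Claudon, H\"oring and Koll\'ar \cite{chk} describe the projective varieties with quasi-projective universal cover. K\"ahler surfaces are treated by Claudon \cite{claudon}, and Claudon and H\"oring \cite{claudon-horing} relate the general K\"ahler case to Iitaka's conjecture. More recently, Campana's abelianity conjecture, which implies that of Iitaka, has been announced in \cite{openai}. In all these results the only affine universal cover is $\C^n$.

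Much less is known without the K\"ahler condition. The study of this case is proposed in \cite[1.6]{chk}, for all universal covers that are Zariski open in a compact manifold. The examples listed there are Hopf manifolds, whose covers are not Stein, and compact quotients of complex Lie groups. Further manifolds with affine cover are Blanchard's families of tori over an elliptic curve \cite{blanchard}, Ghys' deformations of the quotients of $\SL_2(\C)$ \cite{ghys}, and the compact quotients of the $7$-dimensional affine quadric \cite{kobayashi-yoshino}. To our knowledge, every affine universal cover found so far is homogeneous under a complex Lie group, and it is $\C^n$ whenever the fundamental group is solvable. Concerning deformations, Nakamura \cite{nakamura} shows that being covered by $\C^n$ is not an open condition; see also \cite{kanda} for non-Stein covers of the same smooth manifold.

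Our aim is to decide how much of the rigidity of the K\"ahler case survives in general. We make the problem of \cite[1.6]{chk} precise for affine covers by the following questions, whose wording is ours.
\begin{enumerate}
\item[(A)] Which affine varieties are universal covers of compact complex manifolds? Must they be homogeneous, or at least rational?
\item[(B)] Does an affine universal cover determine whether the fundamental group is virtually solvable?
\item[(C)] Does a deformation limit of manifolds with affine universal cover have an affine, or at least holomorphically convex, universal cover?
\end{enumerate}
We answer the first part of (A) up to stable birational equivalence, and all the other questions in the negative.

The paper is organized in three sections. In Section~\ref{sec:construction} we start from a principal bundle $P$ over a compact complex manifold, with a split solvable structure group $S$ such as a Borel subgroup. In general $S$ is not unimodular, so it has no lattice. We enlarge $S$ by a second copy of its unipotent part, with opposite weights, and we obtain a polycyclic group acting freely, properly and cocompactly on $P\times\C^k$ (Proposition~\ref{prop:quotient}). The compensation of weights by conjugate algebraic units is the mechanism behind the manifolds of Inoue \cite{inoue}, Nakamura \cite{nakamura} and Oeljeklaus--Toma \cite{ot}. We combine it with the fact, familiar from Jouanolou's device \cite{jouanolou}, that a bundle over a projective manifold can have affine total space.

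Section~\ref{sec:birational} deals with (A). Theorem~\ref{thm:main} shows that every projective manifold $B$ of dimension at least two is the algebraic reduction of a compact complex manifold with Stein universal cover. If $B$ is simply connected, this cover is affine and stably birational to $B$. Hence simple connectedness is the only restriction on the stable birational class of an affine universal cover (Corollary~\ref{cor:classification}). In Theorem~\ref{thm:non-homogeneous} we obtain non-homogeneous affine universal covers in every dimension $n\geq 8$.

Finally, in Section~\ref{sec:groups} we consider (B) and (C). For a simply connected complex semisimple group $G$ with $k$ positive roots, the manifold $G\times\C^k$ has compact quotients by a polycyclic group and also by a non-amenable group (Theorem~\ref{thm:amenable}). In Theorem~\ref{thm:limits} we construct infinitely many holomorphic families of fourfolds whose fibres are covered by $\SL_2(\C)\times\C$, except for one fibre that is covered by $(\C^2\setminus\{0\})\times\C^2$.

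We do not obtain a classification of affine universal covers up to biholomorphism. Moreover, the new covers are not contractible, and we leave (B) and (C) undecided in the special case $\wt X=\C^n$.

\section{Compact quotients attached to solvable principal bundles}\label{sec:construction}

\noindent All manifolds are connected, a lattice is a discrete cocompact subgroup, and structure groups of principal bundles act on the left. We work with the following class of groups.

\begin{definition}\label{def:split}
A \emph{split solvable group} is a semi-direct product of complex Lie groups $S=U\rtimes_\varphi T$ such that:
\begin{enumerate}
\item $T=(\C^*)^l$, and $U$ is simply connected and nilpotent;
\item the Lie algebra $\fru$ of $U$ has a basis $e_1,\dots,e_k$ with rational structure constants;
\item $\varphi_t(e_j)=\chi_j(t)\,e_j$ for holomorphic characters $\chi_j\colon T\to\C^*$, called the \emph{weights}.
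\end{enumerate}
The \emph{double} of $S$ is the group $\wh S=(U\times U)\rtimes T$, where $t\in T$ acts by $(\varphi_t,\varphi_t^{-1})$.
\end{definition}

Products of split solvable groups are split solvable. A Chevalley basis shows that any Borel subgroup of a complex semisimple group is split solvable, with $k$ equal to the number of positive roots.

\subsection{Lattices in the double}

Put $\eps=\frac{3+\sqrt5}{2}$, so that $\eps^{-1}=3-\eps$, and let $R=\Z[i]\oplus\Z[i]\,\eps\subset\C$. This ring has a $\Z[i]$-linear automorphism $a\mapsto a'$ with $\eps'=\eps^{-1}$. Since $(1,1)$ and $(\eps,\eps^{-1})$ form a basis of $\C^2$, the subgroup
\begin{equation}\label{eq:R}
\{(a,a')\mid a\in R\}\subset\C^2
\end{equation}
is a lattice.

We say that a lattice $\Lambda\subset T$ is \emph{admissible} if $\chi_j(\Lambda)\subset\eps^{\Z}$ for every $j$. The weights are monomials, so $(\eps^\Z)^l$ is admissible. This will be our choice of $\Lambda$ unless another one is specified.

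\begin{lemma}\label{lem:lattice}
Let $S$ be a split solvable group and $\Lambda\subset T$ an admissible lattice. Then $U\times U$ has a $\Lambda$-invariant lattice $\Gamma_U$, and $\Gamma=\Gamma_U\rtimes\Lambda$ is a polycyclic lattice in $\wh S$. If $U=\C^k$, one can take $\Gamma_U=\{(\xi,\xi')\mid\xi\in R^k\}$.
\end{lemma}

\begin{proof}
The Baker--Campbell--Hausdorff formula of $\fru$ is a finite sum of iterated brackets with rational coefficients. Let $N$ be a common denominator of these coefficients. After multiplying all the $e_j$ by a suitable integer, we may assume that the structure constants lie in $N\Z$. Then $\fru_R=\bigoplus_j R\,e_j$ is a group for the Baker--Campbell--Hausdorff product. The map $\xi\mapsto\xi'$, applied to the coordinates, is an automorphism of this group because the structure constants are rational. Hence
$$
\Gamma_U=\{(\exp\xi,\exp\xi')\mid\xi\in\fru_R\}
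$$
is a subgroup of $U\times U$. By \eqref{eq:R}, its logarithm is a lattice in the vector space $\fru\oplus\fru$. So $\Gamma_U$ is discrete and lies in no proper connected closed subgroup, which implies that it is cocompact \cite[Chapter II]{raghunathan}.

For $\lambda\in\Lambda$, each $\chi_j(\lambda)$ is a power of $\eps$. Therefore $\varphi_\lambda(\fru_R)=\fru_R$ and $(\varphi_\lambda\xi)'=\varphi_\lambda^{-1}(\xi')$, so $\Lambda$ preserves $\Gamma_U$. It follows that $\Gamma$ is a lattice in $\wh S$. It is polycyclic since $\Gamma_U$ and $\Lambda$ are finitely generated and nilpotent.
\end{proof}

\begin{remark}\label{rem:nakamura}
Let $S_0$ be the upper triangular subgroup of $\SL_2(\C)$. Here $U=\C$, $T=\C^*$ and $\chi_1(t)=t^2$. The lattice is $\Gamma_0=R\rtimes\Z\cong\Z^4\rtimes\Z$, where the generator of $\Z$ multiplies $R$ by $\eps^2$. The quotient $\Gamma_0\backslash\wh S_0$ is one of the complex-parallelizable threefolds of \cite{nakamura}.
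\end{remark}

\subsection{The quotients and their meromorphic functions}

Let $P\to B$ be a holomorphic principal $S$-bundle over a complex manifold $B$. The double acts on $\wh P=P\times U$ by
\begin{equation}\label{eq:action}
(u_1,u_2,t)\cdot(p,w)=\big((u_1,t)\cdot p,\ u_2\,\varphi_t^{-1}(w)\big).
\end{equation}
This action is simply transitive on the fibres of $\wh P\to B$, so $\wh P$ is a principal $\wh S$-bundle. With $\Gamma$ as in Lemma~\ref{lem:lattice}, we define
$$
X(P)=\Gamma\backslash\wh P .
$$

\begin{proposition}\label{prop:quotient}
The complex manifold $X=X(P)$ has the following properties.
\begin{enumerate}
\item[(i)] The projection $\pi\colon X\to B$ is a holomorphic fibre bundle with compact fibre $\Gamma\backslash\wh S$.
\item[(ii)] $\wt X\cong\wt P\times\C^k$, and there is an exact sequence
$$1\to\pi_1(P)\to\pi_1(X)\to\Gamma\to1.$$
\item[(iii)] $K_X\cong\pi^*K_B$.
\item[(iv)] If $B$ is simply connected, then $\wt X\to B$ is a holomorphic fibre bundle whose fibre is a connected complex Lie group.
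\end{enumerate}
\end{proposition}

\begin{proof}
Over a small ball $V\subset B$ we have $\wh P|_V\cong\wh S\times V$, and $\Gamma$ acts by left translations on the first factor. This gives (i), and it shows that $\wh P\to X$ is a Galois covering with group $\Gamma$. The exponential map identifies $U$ with $\C^k$, whence (ii).

The fundamental vector fields of $\wh S$ trivialize the vertical tangent bundle of $\wh P\to B$, and $\wh S$ acts on them by the adjoint representation. Now $\det\mathrm{Ad}=1$ on the nilpotent normal subgroup $U\times U$, and $\det\mathrm{Ad}=\prod_j\chi_j\chi_j^{-1}=1$ on $T$. Thus the trivialization of the relative canonical bundle descends to $X$, which proves (iii).

If $B$ is simply connected, then $\pi_1(\wh S)\to\pi_1(\wh P)$ is onto. Hence the preimage of $V$ in $\wt X$ is a connected covering of $\wh S\times V$, that is, the product of $V$ with a connected covering group of $\wh S$.
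\end{proof}

Next we compute the meromorphic functions when $U$ is abelian. In this case $\pi$ factors as
$$
X\longrightarrow Y=(U\rtimes\Lambda)\backslash P\longrightarrow B .
$$
The fibres of the first map are copies of the complex torus $A=\C^{2k}/\Gamma_U$. The second map is a principal bundle whose group is the complex torus $E=T/\Lambda$. We use the standard fact that the Chern class of an effective divisor on a complex torus is a semipositive constant Hermitian form, which vanishes only for the zero divisor.

\begin{proposition}\label{prop:functions}
Suppose that $B$ is compact, $U$ is abelian and no weight is trivial.
\begin{enumerate}
\item[(i)] Every meromorphic function on $X$ is pulled back from $Y$.
\item[(ii)] If the map $\pi_1(T)\to H_1(P,\R)$ induced by an orbit is zero, then every meromorphic function on $X$ is pulled back from $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
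For each of the two fibrations, it suffices to show that a hypersurface is disjoint from every fibre that it does not contain. Indeed, a meromorphic function is then holomorphic, and so constant, on the general fibre, and it descends by means of local sections.

(i) Let $D\subset X$ be a hypersurface. A point $\hat p\in\wh P$ gives a parametrization $j_{\hat p}\colon A\to X$ of a fibre, namely $j_{\hat p}(z)=\Gamma z\hat p$. For $\lambda\in\Lambda$ we have
$$
j_{\lambda\hat p}(z)=j_{\hat p}(\lambda^{-1}z\lambda).
$$
The maps $j_{\lambda\hat p}$ and $j_{\hat p}$ are homotopic because $\wh P$ is connected. So the Hermitian form $h$ representing $j_{\hat p}^*\,c_1(\mathcal O(D))$ is $\Lambda$-invariant.

Each $\chi_j$ maps $T$ onto $\C^*$, and $T/\Lambda$ is compact, so $|\chi_j|$ is non-trivial on $\Lambda$. Thus every coordinate vector of $\C^{2k}$ is an eigenvector of some $\lambda\in\Lambda$ with eigenvalue of modulus different from $1$. The diagonal entries of $h$ therefore vanish. If $D$ does not contain the fibre, then $h$ is semipositive, so $h=0$ and $D$ misses the fibre.

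(ii) Let $D\subset Y$ be a hypersurface. By averaging, we represent $c_1(\mathcal O(D))$ by a closed $E$-invariant real $2$-form $\omega$. Let $\xi_1,\dots,\xi_l$ be the vector fields generating the circles of $(S^1)^l\subset T$, and let $\zeta$ be any fundamental vector field of $E$. The $1$-form $\iota_\zeta\omega$ is closed and $E$-invariant. The orbits of $\xi_j$ are zero in $H_1(Y,\R)$, being images of the corresponding orbits in $P$. Integrating $\iota_\zeta\omega$ along them gives $\omega(\zeta,\xi_j)=0$.

The restriction of $\omega$ to a fibre is the constant representative of a Chern class, so it has type $(1,1)$. Its kernel is therefore a complex subspace, and it contains the complex basis $\xi_1,\dots,\xi_l$. Hence the restriction is zero, and $D$ misses each fibre that it does not contain.
\end{proof}

\section{Birational geometry of affine universal covers}\label{sec:birational}

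\noindent In this section we apply the construction to principal bundles with affine total space. The group $\Gamma_0\cong\Z^4\rtimes\Z$ is that of Remark~\ref{rem:nakamura}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $B$ be a projective manifold of dimension $d\geq2$. There are a compact complex manifold $X$ of dimension $7d$ and a surjective holomorphic map $X\to B$ such that:
\begin{enumerate}
\item[(i)] $\pi_1(X)\cong\pi_1(B)\times\Gamma_0^{2d}$;
\item[(ii)] $\wt X$ is Stein;
\item[(iii)] $X$ and $B$ have the same field of meromorphic functions and isomorphic canonical rings;
\item[(iv)] if $B$ is simply connected, then $\wt X$ is biholomorphic to a smooth affine variety birational to $B\times\PP^{6d}$.
\end{enumerate}
\end{theorem}

\subsection{Models that are finite over a product of lines}

We begin by replacing $B$ with a suitable birational model.

\begin{lemma}\label{lem:model}
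Let $B$ be a projective manifold of dimension $d\geq2$, and put $m=2d$. There exist a projective manifold $B'$, a birational morphism $B'\to B$, a finite morphism
$$f=(f_1,\dots,f_m)\colon B'\to(\PP^1)^m,$$
and curves $\ell_1,\dots,\ell_m\subset B'$ such that $f_j\colon\ell_j\to\PP^1$ is an isomorphism and $f_i$ is constant on $\ell_j$ for $i\neq j$.
\end{lemma}

\begin{proof}
Let $L$ be the square of a very ample line bundle, and let $W=H^0(B,L)$. Products of two hyperplane sections show that any three distinct points impose independent conditions on $W$. For a fixed triple of points, the pairs $(r,s)\in W^2$ whose evaluations in $\C^3$ are linearly dependent thus form a subvariety of codimension $2$. The triples depend on $3d$ parameters, and $2m>3d$. Hence general pairs $(r_1,s_1),\dots,(r_m,s_m)$ satisfy the first of the following conditions, and by Bertini's theorem they also satisfy the second:
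\begin{enumerate}
\item[(a)] for any three distinct points, there is an index $j$ such that no member of the pencil spanned by $r_j,s_j$ contains all three;
\item[(b)] the $2m$ divisors $\{r_j=0\}$, $\{s_j=0\}$ are smooth and have normal crossings.
\end{enumerate}

Define
$$
B'=\big\{(b,[\alpha_1:\beta_1],\dots,[\alpha_m:\beta_m])\in B\times(\PP^1)^m\ \big|\ \beta_jr_j(b)=\alpha_js_j(b)\ \text{for all } j\big\},
$$
and let $f$ be the projection to $(\PP^1)^m$. Put $Z_j=\{r_j=s_j=0\}$. By (b), locally over $B$ the space $B'$ is the product of a polydisc and of some bidiscs blown up at the origin. So $B'$ is smooth, and it contains $B\setminus\bigcup_jZ_j$ as a dense open set. By (a), each fibre of $f$ has at most two points, so $f$ is finite.

Since $d\geq2$, the set $Z_j$ is non-empty. By (b), it has a point outside all the other $Z_i$. We take as $\ell_j$ the fibre of $B'\to B$ over such a point.
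\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
The map $\SL_2(\C)\to\PP^1$ sending a matrix to the line spanned by its first column is a Zariski locally trivial principal $S_0$-bundle, for the action $s\cdot g=gs^{-1}$. Let $B'$, $f$ and $m$ be as in Lemma~\ref{lem:model}, and put
$$
P=B'\times_{(\PP^1)^m}\SL_2(\C)^m .
$$
This is a principal bundle over $B'$ with group $S=S_0^m$. It is a smooth variety birational to $B\times\PP^{2m}$. It is affine, because the projection $P\to\SL_2(\C)^m$ is finite. We take $X=X(P)$ with $\Gamma=\Gamma_0^m$. By Proposition~\ref{prop:quotient}, $X$ is compact of dimension $d+3m=7d$.

The restriction of $P$ to $\ell_j$ is the product of $\SL_2(\C)$, in the $j$-th place, and of $m-1$ copies of $S_0$. Since $\SL_2(\C)$ is simply connected, the $j$-th generator of $\pi_1(S)=\pi_1(T)=\Z^m$ is trivial in $\pi_1(P)$. The homotopy sequence of $P\to B'$ now gives
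$$
\pi_1(P)\cong\pi_1(B')\cong\pi_1(B).
$$
Thus the kernel of the surjection $\pi_1(X)\to\Gamma$ maps isomorphically onto $\pi_1(B)$. It follows that $\pi_1(X)\to\pi_1(B)\times\Gamma$ is an isomorphism, which is (i).

Coverings of Stein manifolds are Stein \cite{stein}, so $\wt X\cong\wt P\times\C^m$ is Stein. If $B$ is simply connected, then so is $P$, and $\wt X\cong P\times\C^m$. This proves (ii) and (iv).

The assertion on meromorphic functions in (iii) follows from Proposition~\ref{prop:functions}(ii). Finally, $K_X$ is the pull-back of $K_{B'}$ and the fibres of $X\to B'$ are compact and connected. So the canonical ring of $X$ is that of $B'$, which is that of $B$.
\hfill$\Box$

\medskip

Recall that two varieties are \emph{stably birational} if they become birational after multiplication by projective spaces.

\begin{corollary}\label{cor:classification}
For a projective manifold $B$, the following conditions are equivalent:
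\begin{enumerate}
\item[(i)] $B$ is simply connected;
\item[(ii)] $B$ is stably birational to a smooth affine variety that is biholomorphic to the universal cover of a compact complex manifold;
\item[(iii)] condition {\rm(ii)} holds with a compact manifold whose fundamental group is polycyclic.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}, applied to $B\times\PP^2$, shows that (i) implies (iii). Clearly (iii) implies (ii). A smooth compactification of a simply connected smooth variety is simply connected, and the fundamental group of a projective manifold is a stable birational invariant. Hence (ii) implies (i).
\end{proof}

\begin{remark}
The manifolds of Theorem~\ref{thm:main} have no K\"ahler metric, and not even a balanced one. Indeed, $f_1^*\mathcal O(1)$ is associated with $\wh P$ by a character of $\wh S$, so its pull-back to $X=\Gamma\backslash\wh P$ is flat. The fibres of $X\to B'\xrightarrow{f_1}\PP^1$ are then hypersurfaces with zero real homology class. This is impossible in the presence of a Hermitian form $F$ with $dF^{\dim X-1}=0$.
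\end{remark}

\subsection{Non-homogeneous covers}

We now show that a base of general type can be recovered from the complex manifold $\wt X$. We need two classical facts on a projective manifold $B$ of general type and dimension $d\geq 1$ (see \cite{kodaira} and \cite[Chapter 7]{kobayashi}). First, the group $\mathrm{Aut}(B)$ is finite. Second, $B$ is measure hyperbolic, so that, if $\Delta$ denotes the unit disc,
\begin{equation}\label{eq:degenerate}
\text{every holomorphic map }\C\times\Delta^{d-1}\to B\text{ has rank less than }d\text{ everywhere.}
\end{equation}

\begin{proposition}\label{prop:rigidity}
For $i=1,2$, let $\rho_i\colon W_i\to B_i$ be a holomorphic fibre bundle whose base is a projective manifold of general type of positive dimension, and whose fibre is biholomorphic to a connected complex Lie group. Then any biholomorphism $\Phi\colon W_1\to W_2$ covers a biholomorphism $B_1\to B_2$.
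\end{proposition}

\begin{proof}
Suppose that the submersion $\psi=\rho_2\circ\Phi$ is not constant on some fibre of $\rho_1$. Choose a trivialization $H\times V$ of $W_1$ around this fibre, where $H$ is a connected complex Lie group. There are a point $w\in H\times V$ and a vector $\xi$ in the Lie algebra of $H$ such that $z\mapsto\psi(\exp(z\xi)\cdot w)$ has non-zero derivative at $0$.

Let $d=\dim B_2$. Since $\psi$ is a submersion, we can choose a holomorphic map $\sigma\colon\Delta^{d-1}\to H\times V$ with $\sigma(0)=w$ for which
$$
\C\times\Delta^{d-1}\longrightarrow B_2,\qquad (z,y)\longmapsto\psi\big(\exp(z\xi)\cdot\sigma(y)\big),
$$
has rank $d$ at the origin. This contradicts \eqref{eq:degenerate}. Hence $\Phi$ induces a map $B_1\to B_2$, which is holomorphic because $\rho_1$ has local holomorphic sections. The same argument for $\Phi^{-1}$ provides its inverse.
\end{proof}

\begin{theorem}\label{thm:non-homogeneous}
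For every $n\geq8$ there is a compact complex manifold of dimension $n$ with polycyclic fundamental group whose universal cover is affine and has no transitive group of biholomorphisms.
\end{theorem}

\begin{proof}
Let $B\subset(\PP^1)^3$ be a general hypersurface of multidegree $(3,3,3)$. It is a smooth surface, simply connected by the Lefschetz theorem, and $K_B=\mathcal O_B(1,1,1)$ is ample. Its equation is a cubic in the last variable, with four general sections of $\mathcal O(3,3)$ as coefficients. These have no common zero, so the projection $f=(f_1,f_2)\colon B\to(\PP^1)^2$ is finite.

As before, $P=B\times_{(\PP^1)^2}\SL_2(\C)^2$ is affine, and it is a principal $S_0^2$-bundle over $B$. Its fundamental group is the cokernel of
$$
\pi_2(B)=H_2(B,\Z)\longrightarrow\pi_1(S_0^2)=\Z^2 .
$$
Up to sign, this map is given by the degrees of $f_1$ and $f_2$. The fibres of $f_2$ and $f_1$ have degrees $(3,0)$ and $(0,3)$, so $\pi_1(P)$ is finite and abelian. By the Riemann existence theorem, $\wt P$ is affine.

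The manifold $X=X(P)$ has dimension $8$. By Proposition~\ref{prop:quotient}, $\pi_1(X)$ is polycyclic and $\wt X\cong\wt P\times\C^2$ is affine. The product of $X$ with a complex torus of dimension $n-8$ has the same two properties. By Proposition~\ref{prop:quotient}(iv), its universal cover is a bundle over $B$ to which Proposition~\ref{prop:rigidity} applies. So every biholomorphism of this cover induces an automorphism of $B$, and the finite group $\mathrm{Aut}(B)$ is not transitive on $B$.
\end{proof}

\section{Compact quotients of complex Lie groups by polycyclic groups}\label{sec:groups}

\noindent We turn to the case where the universal cover is biholomorphic to a complex Lie group. Here the cover is a familiar one, and the novelty lies in the group of deck transformations.

\subsection{The fundamental group}

\begin{theorem}\label{thm:amenable}
Let $G$ be a simply connected complex semisimple Lie group with $k\geq1$ positive roots. Then $G\times\C^k$ is the universal cover of two compact complex manifolds $X$ and $X'$ such that $\pi_1(X)$ is polycyclic and $\pi_1(X')$ contains a non-abelian free group.
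\end{theorem}

\begin{proof}
Let $S\subset G$ be a Borel subgroup. The projection $G\to G/S$ is a principal $S$-bundle over a compact manifold. By Proposition~\ref{prop:quotient}, the manifold $X=X(G)$ has universal cover $G\times\C^k$ and polycyclic fundamental group $\Gamma$.

On the other hand, $G$ has a lattice $\Pi$ by \cite{borel}. It is Zariski dense by the Borel density theorem, so it contains a non-abelian free group by the Tits alternative. We take as $X'$ the product of $\Pi\backslash G$ and a complex torus of dimension $k$.
\end{proof}

Every simply connected complex Lie group is biholomorphic to the product of its Levi factor and an affine space. Therefore any such group, after multiplication by a suitable $\C^k$, covers a compact complex manifold with polycyclic fundamental group.

\subsection{The universal cover under holomorphic deformations}

For $G=\SL_2(\C)$ the construction can be carried out in families. Let $A$ be the quotient of $\C^2$ by the lattice \eqref{eq:R}, and let $M$ be the mapping torus of the automorphism $\mathrm{diag}(\eps,\eps^{-1})$ of $A$. Thus $M$ is a $5$-dimensional solvmanifold with fundamental group $\Gamma_1=R\rtimes\Z$, where the generator of $\Z$ multiplies $R$ by $\eps$.

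\begin{theorem}\label{thm:limits}
For each integer $q\geq2$ there is a holomorphic family $\{X_{q,t}\}_{t\in\C}$ of compact complex fourfolds, diffeomorphic to $S^3\times M$, such that
$$
\wt X_{q,t}\cong\SL_2(\C)\times\C\quad\text{for }t\neq0,\qquad\qquad
\wt X_{q,0}\cong(\C^2\setminus\{0\})\times\C^2 .
$$
Manifolds with different values of $q$ are not biholomorphic.

In particular, the properties of having an affine, a Stein, or a holomorphically convex universal cover are not closed under holomorphic deformations.
\end{theorem}

\begin{proof}
On $\mathcal P=(\C^2\setminus\{0\})\times\C^2$, with coordinates $(x,y,u,v)$, consider the function $t=x^{q-1}v-yu$ and the automorphisms
\begin{align*}
\tau_s(x,y,u,v)&=(x,\ y,\ u+s\,x^{q-1},\ v+s\,y), && s\in\C,\\
\delta_\mu(x,y,u,v)&=(\mu x,\ \mu y,\ \mu^{-1}u,\ \mu^{1-q}v), && \mu\in\C^*.
\end{align*}
They preserve $t$ and satisfy $\delta_\mu\tau_s\delta_\mu^{-1}=\tau_{\mu^{-q}s}$. So they define an action of the split solvable group $S=\C\rtimes\C^*$ with weight $\mu\mapsto\mu^{-q}$. This action is simply transitive on the fibres of
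$$
\mathcal P\longrightarrow\PP^1\times\C,\qquad (x,y,u,v)\longmapsto([x:y],t),
$$
and the map has the local sections $(1,y,0,t)$ and $(x,1,-t,0)$. Hence it is a principal $S$-bundle.

The lattice $\Lambda\subset\C^*$ generated by $\eps^{-1/q}$ is admissible, and it gives $\Gamma=\Gamma_1$. By Proposition~\ref{prop:quotient}(i), the map $X(\mathcal P)\to\C$ is a proper holomorphic submersion. Its fibre over $t$ is $X_{q,t}=X(P_t)$, where $P_t\subset\mathcal P$ is the corresponding level set. Each $P_t$ is a principal $\C$-bundle over $\C^2\setminus\{0\}$. So it is simply connected, and $\wt X_{q,t}\cong P_t\times\C$.

Suppose that $t\neq0$. The equation $x^{q-1}v-yu=t$ forces $(x,y)\neq0$, so $P_t$ is a closed hypersurface of $\C^4$. It is one of the affine $3$-spheres studied in \cite{dubouloz-finston}, and we use Danielewski's fibre product argument, which is recalled there. The group $\SL_2(\C)$ is also a principal $\C$-bundle over $\C^2\setminus\{0\}$. The fibre product of these two bundles is a principal $\C$-bundle over $P_t$, and also over $\SL_2(\C)$. Both bases are Stein, so both bundles are trivial, and $P_t\times\C\cong\SL_2(\C)\times\C$.

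For $t=0$, writing $(u,v)=z\,(x^{q-1},y)$ identifies $P_0$ with $(\C^2\setminus\{0\})\times\C$. Thus $\wt X_{q,0}\cong(\C^2\setminus\{0\})\times\C^2$, which is not holomorphically convex by Hartogs' theorem. By \eqref{eq:action}, the deck transformations are generated by
\begin{align*}
(x,y,z,w)&\longmapsto(x,\ y,\ z+a,\ w+a'),\qquad a\in R,\\
(x,y,z,w)&\longmapsto(\eps^{-1/q}x,\ \eps^{-1/q}y,\ \eps z,\ \eps^{-1}w).
\end{align*}
Polar coordinates on $\C^2\setminus\{0\}$ show that $X_{q,0}$ is diffeomorphic to $S^3\times M$. By Ehresmann's theorem, so is every $X_{q,t}$.

It remains to recover $q$. By Proposition~\ref{prop:functions}(ii), the map $X_{q,t}\to\PP^1$ is the algebraic reduction, so its fibre $\Gamma_1\backslash\wh S$ is determined by $X_{q,t}$. By Proposition~\ref{prop:functions}(i), applied over a point, the algebraic reduction of this fibre is the elliptic curve $\C^*/\Lambda$. Its modulus is $2\pi i\,q/\log\eps$. These numbers are purely imaginary with absolute value greater than $1$, so they define pairwise non-isomorphic curves.
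\end{proof}

Table~\ref{table:summary} collects the manifolds constructed above. In it, $\Pi$ is a lattice in $\SL_2(\C)$, $C$ is an elliptic curve, and $B$ is simply connected of dimension $d\geq 2$. The Kodaira dimensions of the new manifolds follow from Proposition~\ref{prop:quotient}(iii).

\begin{table}[!ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|c|c|}
\hline
Manifold & $\dim$ & Universal cover & $\pi_1$ & $\kappa$\\
\hline
$(\Pi\backslash\SL_2(\C))\times C$ & $4$ & $\SL_2(\C)\times\C$ & $\Pi\times\Z^2$ & $0$\\
\hline
$X_{q,t}$, $t\neq0$ & $4$ & $\SL_2(\C)\times\C$ & $\Gamma_1$ & $-\infty$\\
\hline
$X_{q,0}$ & $4$ & $(\C^2\setminus\{0\})\times\C^2$ & $\Gamma_1$ & $-\infty$\\
\hline
Theorem~\ref{thm:non-homogeneous} & $\geq8$ & affine, not homogeneous & polycyclic & $2$\\
\hline
Theorem~\ref{thm:main} & $7d$ & affine, stably birational to $B$ & $\Gamma_0^{2d}$ & $\kappa(B)$\\
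\hline
\end{tabular}
\medskip
\caption{Universal covers, fundamental groups and Kodaira dimensions.}\label{table:summary}
\end{table}

\begin{thebibliography}{99}

\bibitem{blanchard} A. Blanchard, Recherche de structures analytiques complexes sur certaines vari\'et\'es, \emph{C. R. Acad. Sci. Paris} \textbf{236} (1953), 657--659.

\bibitem{borel} A. Borel, Compact Clifford--Klein forms of symmetric spaces, \emph{Topology} \textbf{2} (1963), 111--122.

\bibitem{claudon} B. Claudon, Non algebraicity of universal cover of K\"ahler surfaces, arXiv:1001.2379.

\bibitem{claudon-horing} B. Claudon, A. H\"oring, Compact K\"ahler manifolds with compactifiable universal cover, arXiv:1205.1415.

\bibitem{chk} B. Claudon, A. H\"oring, J. Koll\'ar, Algebraic varieties with quasi-projective universal cover, \emph{J. Reine Angew. Math.} \textbf{679} (2013), 207--221; numbering as in arXiv:1102.2762.

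\bibitem{dubouloz-finston} A. Dubouloz, D. R. Finston, On exotic affine $3$-spheres, \emph{J. Algebraic Geom.} \textbf{23} (2014), 445--469.

\bibitem{ghys} \'E. Ghys, D\'eformations des structures complexes sur les espaces homog\`enes de $\SL(2,\C)$, \emph{J. Reine Angew. Math.} \textbf{468} (1995), 113--138.

\bibitem{hpr} A. H\"oring, T. Peternell, I. Radloff, Uniformisation in dimension four: towards a conjecture of Iitaka, arXiv:1103.5392.

\bibitem{iitaka} S. Iitaka, On algebraic varieties whose universal covering manifolds are complex affine $3$-spaces, \emph{Bull. Amer. Math. Soc.} \textbf{78} (1972), 737--740.

\bibitem{inoue} M. Inoue, On surfaces of class $\mathrm{VII}_0$, \emph{Invent. Math.} \textbf{24} (1974), 269--310.

\bibitem{jouanolou} J.-P. Jouanolou, Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique, in \emph{Algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 293--316.

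\bibitem{kanda} S. Kanda, A solvmanifold with a left-invariant complex structure whose universal cover is not Stein, arXiv:2607.07059.

\bibitem{kobayashi} S. Kobayashi, \emph{Hyperbolic Complex Spaces}, Grundlehren Math. Wiss. \textbf{318}, Springer, 1998.

\bibitem{kobayashi-yoshino} T. Kobayashi, T. Yoshino, Compact Clifford--Klein forms of symmetric spaces -- revisited, \emph{Pure Appl. Math. Q.} \textbf{1} (2005), 591--663.

\bibitem{kodaira} K. Kodaira, Holomorphic mappings of polydiscs into compact complex manifolds, \emph{J. Differential Geom.} \textbf{6} (1971), 33--46.

\bibitem{nakamura} I. Nakamura, Complex parallelisable manifolds and their small deformations, \emph{J. Differential Geom.} \textbf{10} (1975), 85--112.

\bibitem{nakayama} N. Nakayama, Projective algebraic varieties whose universal covering spaces are biholomorphic to $\C^n$, \emph{J. Math. Soc. Japan} \textbf{51} (1999), 643--654.

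\bibitem{ot} K. Oeljeklaus, M. Toma, Non-K\"ahler compact complex manifolds associated to number fields, \emph{Ann. Inst. Fourier} \textbf{55} (2005), 161--171.

\bibitem{openai} OpenAI, The abelianity conjecture for special compact K\"ahler manifolds, preprint, 2026, github.com/openai/math.

\bibitem{raghunathan} M. S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem{stein} K. Stein, \"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume, \emph{Arch. Math.} \textbf{7} (1956), 354--361.

\end{thebibliography}

\end{document}
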